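\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\SBim}{SBim}
\DeclareMathOperator{\scl}{scl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Br}{\mathfrak{B}}
\newcommand{\fraks}{\mathfrak{s}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Annular Rasmussen invariants: Commutators and an asymptotic classification of $n$-braids}
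\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that adding $3n^2+3$ full twists to any commutator of $n$-braids gives a braid with non-zero $\psi$ invariant whose $s$ invariant attains the Bennequin bound. More generally, conjugating part of a braid affects $s$, $d_t$ and $\psi$ no more than adding or removing this many full twists. From this we obtain, for every $n$, a compact convex set of quasimorphisms on the braid group. Away from a boundary case, their signs decide for high powers of a braid whether $\psi$ vanishes and whether $s$ and $d_t$ take their extreme values. For $n=3$ the set consists of the fractional Dehn twist coefficient alone.
\end{abstract}

\section{Introduction}

Khovanov homology~\cite{Kh} and its deformation by Lee~\cite{Lee} give several invariants of the closure $\widehat\beta$ of an $n$-braid $\beta$. Among them are Rasmussen's invariant $s$~\cite{Ras,BW}, Plamenevskaya's transverse class $\psi$~\cite{Pl1}, and the annular Rasmussen invariants $d_t$ of Grigsby, Licata and Wehrli~\cite{GLW}. If $w$ is the writhe of $\beta$, then
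\[ w-n+1\leq s(\widehat\beta)\leq w+n-1. \]
We call $\beta$ \emph{sharp} if the first inequality, the Bennequin bound, is an equality. Quasipositive braids are sharp, sharp braids have $\psi\neq0$, and braids with $\psi\neq0$ are right-veering~\cite{Pl1,BG}. It is natural to ask which property of a braid these invariants detect.

For 3-braids the answer is known. Building on work of Baldwin and Plamenevskaya~\cite{BP}, Martin~\cite{Mar} computed $s$ and $d_t$ from Murasugi's normal form and showed that a 3-braid is sharp exactly when $\psi\neq0$. Up to a bounded error, the answer is given by the sign of the fractional Dehn twist coefficient $\omega$; see also Hubbard and Lee~\cite{HL}. These arguments rely on features of 3-braids such as quasi-alternating diagrams. The usual way to extract a quasimorphism from a concordance invariant~\cite{Bra,FH} does not help with more strands, because the homogenization of $s$ is the writhe. All of the information lies in the bounded term $s-w$.

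In this paper we study that term for every $n$. Write $\Delta^2$ for the full twist and put $C_n=3n^2+3$. Our first result is an inequality of Milnor--Wood type.

\newtheorem*{A}{Theorem~\ref{commutator}}
\begin{A}
For all $n$-braids $g$ and $h$, the braid $\Delta^{2C_n}ghg^{-1}h^{-1}$ is sharp. In particular its $\psi$ invariant is non-zero.
\end{A}

If $g$ has word length $L$, then $L$ full twists make the commutator quasipositive. The content of the theorem is that the number of twists can be chosen independently of both $g$ and $h$. The proof controls all values of $s$ and $d_t$, and not only the extreme ones. Put $\delta_t(\beta)=d_t(\widehat\beta)-w(\beta)$, so that $\delta_0=s-w-1$.

\newtheorem*{B}{Theorem~\ref{conjugate}}
\begin{B}
Let $\beta,\gamma,\gamma'$ be $n$-braids with $\gamma'$ conjugate to $\gamma$. Then for all $t\in[0,1]$,
\[ \delta_t(\Delta^{2C_n}\beta\gamma)\leq\delta_t(\beta\gamma')\leq\delta_t(\Delta^{-2C_n}\beta\gamma). \]
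If $\beta\gamma$ has non-zero $\psi$ invariant, then so does $\Delta^{2C_n}\beta\gamma'$.
\end{B}

Thus these invariants see the braid group as though it were abelian, up to a fixed amount of twisting. This leads to a classification. Let $\cQ_n$ be the set of homogeneous quasimorphisms $\mu$ on the $n$-strand braid group which have defect at most $C_n$, satisfy $\mu(\Delta^2)=1$, and are non-negative on sharp braids. By definition each $\mu\in\cQ_n$ is an obstruction to sharpness. We show that these obstructions also apply to $\psi$, and that asymptotically there are no others.

\newtheorem*{Cc}{Theorem~\ref{classification}}
\begin{Cc}
The set $\cQ_n$ is compact and convex. Let $\beta$ be an $n$-braid of writhe $w$.
\begin{enumerate}
\item If $\mu(\beta)>0$ for all $\mu\in\cQ_n$, then for all large $k$ we have $\psi(\widehat{\beta^k})\neq0$, $s(\widehat{\beta^k})=kw-n+1$ and $d_t(\widehat{\beta^k})=kw-n(1-t)$.
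\item If $\mu(\beta)<0$ for some $\mu\in\cQ_n$, then for all $k\geq1$ we have $\psi(\widehat{\beta^k})=0$ and $s(\widehat{\beta^k})>kw-n+1$.
\item If $\mu(\beta)<0$ for all $\mu\in\cQ_n$, then for all large $k$ we have $s(\widehat{\beta^k})=kw+n-1$ and $d_t(\widehat{\beta^k})=kw+(n-2)(1-t)$.
\item If $\mu(\beta)>0$ for some $\mu\in\cQ_n$, then for all large $k$ we have $s(\widehat{\beta^k})<kw+n-1$.
\end{enumerate}
\end{Cc}

Martin~\cite{Mar} and Grigsby, Licata and Wehrli~\cite{GLW} ask whether the vanishing of $\psi$ is determined by $s$ and the self-linking number. Parts (1) and (2) show that this is asymptotically true in every braid group: unless $\min_{\mu\in\cQ_n}\mu(\beta)=0$, a high power of $\beta$ has $\psi\neq0$ exactly when it is sharp.

\begin{rem}
Theorem~\ref{classification} concerns high powers, and for individual braids it is weaker than Martin's result when $n=3$. We do not compute $\cQ_n$ for $n\geq4$, and we do not decide whether $\psi$ is an effective transverse invariant.
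\end{rem}

The main step is Theorem~\ref{central}, which says that every Rouquier complex is central among complexes of Soergel bimodules up to a power of the full twist depending only on $n$. The proof combines two known ingredients. One is the behavior of the map from the identity to the full twist, which underlies the infinite twist projectors of Rozansky~\cite{Roz} and Hogancamp~\cite{Hog} and the work of Elias and Hogancamp~\cite{EH}. The other is the finite global dimension of the Soergel category; compare the finiteness of its derived trace in~\cite{GHW}. The idea that inverting the full twist should make this category commutative comes from the conjectures of Gorsky, Negu\c{t} and Rasmussen~\cite{GNR}, which we do not assume. To pass to quasimorphisms we use the relative growth of Eliashberg and Polterovich~\cite{EP}, related to quasimorphisms by Ben Simon and Hartnick~\cite{BSH}, and a Hahn--Banach argument modeled on Bavard's~\cite{Bav}.

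Section~\ref{background} collects background. In Section~\ref{order} we define a preorder on braids and show that $s$, $d_t$ and $\psi$ respect it. Theorems~\ref{commutator} and~\ref{conjugate} are proved in Section~\ref{commutators}, and Theorem~\ref{classification} in Section~\ref{powers}. Section~\ref{compare} compares $\cQ_n$ with the fractional Dehn twist coefficient and with stable commutator length.

\section{Background}\label{background}

Throughout, $n\geq2$ is fixed and coefficients are in $\C$.

\subsection{Braids and quasimorphisms}

Let $\Br_n$ be the braid group, with Artin generators $\sigma_i$. The full twist $\Delta^2$ is central, and each $\Delta^2\sigma_i^{-1}$ is a positive braid. Hence, for every $\beta$, the braid $\Delta^{2m}\beta$ is positive when $m$ is large. Every permutation is realized by a positive braid $p$ such that $\Delta^2p^{-1}$ is also positive. We call such a $p$ \emph{short}. In particular, any braid can be made to close to a knot by multiplying it by a short braid, or by the inverse of one.

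A function $\mu\colon\Br_n\to\mathbb{R}$ is a quasimorphism of defect at most $D$ if $|\mu(gh)-\mu(g)-\mu(h)|\leq D$ for all $g,h$. It is homogeneous if $\mu(g^k)=k\mu(g)$ for all $k\in\Z$, and it is then additive on commuting elements. The fractional Dehn twist coefficient $\omega$ is a homogeneous quasimorphism of defect at most $1$ with $\omega(\Delta^2)=1$, and it is non-negative on right-veering braids~\cite{Mal,HL}.

\subsection{Braid closure invariants from Khovanov homology}

Let $C_H(\widehat\beta)$ be the Khovanov complex built from the Frobenius algebra
\[ V=\C[H,X]/(X^2-H^2), \]
whose counit sends $X$ to $1$ and $1$ to $0$. Setting $H=0$ gives Khovanov's complex and setting $H=1$ gives Lee's. Labeling the circles of the oriented resolution alternately by $X+H$ and $X-H$ gives a cycle $\fraks$. At $H=0$ its class is $\psi(\widehat\beta)$.

At $H=1$ the complex is filtered by $j_t=j-tk$, where $j$ and $k$ are the quantum and annular gradings. The invariant $d_t(\widehat\beta)$ is the $j_t$ filtration degree of $[\fraks]$, and $d_0=s-1$. We only consider $t\in[0,1]$.

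\begin{prop}[{\cite{GLW} and \cite[Section 3]{Mar}}]\label{shape}
The function $d_t(\widehat\beta)$ is piecewise linear, its slopes lie between $2-n$ and $n$, and $d_1(\widehat\beta)=w(\beta)$.
\end{prop}

It follows that $s=w-n+1$ forces $d_t=w-n(1-t)$, and that $s=w+n-1$ forces $d_t=w+(n-2)(1-t)$. If $\widehat\beta$ is a knot then $s(\widehat{\beta^{-1}})=-s(\widehat\beta)$~\cite{Ras}.

\begin{prop}[\cite{Pl1,BG}]\label{veering}
If $\beta$ is sharp then $\psi(\widehat\beta)\neq0$. If $\psi(\widehat\beta)\neq0$ then $\beta$ is right-veering, and so $\omega(\beta)\geq0$.
\end{prop}

\subsection{Soergel bimodules}

We refer to~\cite{EMTW} for this subsection. Let $R=\C[x_1,\dots,x_n]$ with $\deg x_i=2$, and let $B_i=R\otimes_{R^{s_i}}R(1)$, where $(1)$ lowers degrees by one. We write tensor products over $R$ by juxtaposition. Morphisms have internal degree zero unless we say otherwise, and $\Hom^\bullet$ denotes maps of all internal degrees.

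Products $B_{i_1}\cdots B_{i_l}$ are the Bott--Samelson bimodules. Sums of their shifted summands form the category $\SBim$. Up to shift, its indecomposable objects are bimodules $B_v$ indexed by $v\in S_n$, with $B_e=R$. A \emph{proper} bimodule is a finite sum of shifted Bott--Samelson bimodules with $l\geq1$. Each $B_v$ with $v\neq e$ is a summand of a proper bimodule, and $R$ is not.

The Rouquier complex $F(\beta)$ of a braid word is the product of the complexes
\[ F(\sigma_i)=[B_i(-1)\to R],\qquad F(\sigma_i^{-1})=[R\to B_i(1)], \]
with $R$ in cohomological degree $0$. Up to homotopy equivalence it depends only on the braid~\cite{Rou}, so it is invertible in the homotopy category $K^b(\SBim)$. We have
\begin{equation}\label{absorb}
F(\sigma_i)B_i\simeq B_i(-2)[1]\simeq B_iF(\sigma_i),
\end{equation}
where the middle complex is concentrated in cohomological degree $-1$. Left multiplication by $x_i$ on $F(\beta)$ is homotopic to right multiplication by $x_{i'}$, where a strand of $\beta$ joins position $i$ to position $i'$.

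Let $\mathbf{B}=\bigoplus_vB_v$ and $\cE=\End^\bullet(\mathbf B)$. Right multiplication makes $R$ a central subalgebra of $\cE$.

\begin{thm}[\cite{So1,So2,BGG}]\label{soergel}
The algebra $\cE$ is non-negatively graded, and $\cE_0\cong\C^{n!}$ is spanned by the projections $e_v$ onto the summands $B_v$. It is free of finite rank over $R$. The quotient $\cE/(x_1,\dots,x_n)$ is the basic algebra of the principal block of category $\mathcal O$ for $\mathfrak{gl}_n$, and has global dimension $n(n-1)$.
\end{thm}

\section{A preorder on braids}\label{order}

Exactly one Bott--Samelson term of $F(\beta)$ is not proper, namely the copy of $R$ coming from the oriented resolution. For a chain map $f\colon F(\beta)\to F(\beta')$, let $\epsilon(f)\in\C$ be its component from this term to the corresponding term of $F(\beta')$.

A degree zero map $R\to R$ that factors through a proper bimodule is zero, since $R$ is not a summand of one. Hence $\epsilon$ vanishes on null-homotopic maps and is multiplicative under composition. It is also multiplicative under tensor products. In particular, it is non-zero on homotopy equivalences.

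Write $\beta\preceq\beta'$ if there is a map $f\colon F(\beta)\to F(\beta')$ with $\epsilon(f)\neq0$. This is a preorder on $\Br_n$, invariant under left and right multiplication. The inclusion $R\to F(\sigma_i)$ shows that $1\preceq\beta$ for every quasipositive $\beta$.

To relate this to Khovanov homology, let $\Cob$ be Bar-Natan's category~\cite{BN} of crossingless $(n,n)$-tangles and dotted cobordisms over $\C[H]$, with the relations of $V$. A saddle has degree $1$, a birth or death has degree $-1$, and a dot and $H$ have degree $2$. Write $\one$ for the identity tangle and $E_i$ for the cup-cap tangle at positions $i,i+1$.

\begin{prop}[\cite{Vaz}; see also \cite{BHPW}]\label{functor}
There is a graded, linear, monoidal functor $Z$ from Bott--Samelson bimodules to $\Cob$ with $Z(B_i)=E_i$. It sends the differentials of $F(\sigma_i^{\pm1})$ to non-zero multiples of saddles, and sends $x_i$ to $(-1)^i$ times a dot on the $i$-th strand.
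\end{prop}

The reference~\cite{Vaz} uses disoriented cobordisms. In the present conventions, $Z$ is given on the generators of~\cite{EK} as follows. The maps $R\to B_i$ and $B_iB_i\to B_i$ go to a saddle and a death. The maps $B_i\to R$ and $B_i\to B_iB_i$ go to $(-1)^i$ times a saddle and a birth. Four-valent vertices go to isotopies and six-valent vertices go to zero. The relations of~\cite{EK} then follow from isotopy, the sphere relations and neck cutting.

Put $[\beta]=Z(F(\beta))$, and let $\cH(\beta)=\Hom^\bullet(\one,[\beta])$, a complex of free graded $\C[H]$-modules. We write $x_i$ also for $Z(x_i)$. Closing up a resolution $D$ identifies $\Hom^\bullet(\one,D)$ with a tensor power of $V$, with one factor for each circle. The Frobenius pairing therefore identifies $\cH(\beta)$ with the dual of $C_H(\widehat\beta)$.

Under this pairing, the elements of $\cH^0(\beta)$ of internal degree zero are the functionals on the Lee chain group $C^0$ that vanish on all generators with $j>w-n$. The component of such an element $f$ in $\End^\bullet(\one)$ is a scalar, again written $\epsilon(f)$, and $\langle f,\fraks\rangle=\epsilon(f)$. On all of $\End^\bullet(\one)$, pairing with $\fraks$ is the ring map that sends every $x_i$ to $H$, after changing the sign of $H$ if necessary.

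Consider the elements
\begin{equation}\label{z}
z_\pm=\prod_{i=1}^n(H\pm x_i)\in\End^\bullet(\one).
\end{equation}
A resolution $D$ other than the oriented one has an arc joining two adjacent boundary points, say the $i$-th and $(i+1)$-st. Then $x_{i+1}=-x_i$ on $\Hom^\bullet(\one,D)$. Since $x_i^2=H^2$, both $z_+$ and $z_-$ annihilate this module.

\begin{lem}\label{generator}
For $f\colon F(\beta)\to F(\beta')$ and $u\in\cH(\beta)$ we have $\langle Z(f)u,\fraks\rangle=\epsilon(f)\langle u,\fraks\rangle$.
\end{lem}
\begin{proof}
This is clear if $u$ is supported on the oriented resolution. If $u$ is supported on another resolution then $z_+u=0$. So $(2H)^n\langle Z(f)u,\fraks\rangle=0$, and both sides vanish.
\end{proof}

For $1\leq r\leq\infty$, call $\beta$ \emph{$r$-sharp} if there is an $f\in\cH^0(\beta)$ of internal degree zero with $\epsilon(f)=1$ and $df\equiv0\pmod{H^r}$. When $r=\infty$ this means $df=0$. By Lemma~\ref{generator}, the condition does not depend on the word for $\beta$.

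\begin{prop}\label{monotone}
\begin{enumerate}
\item A braid is sharp if and only if it is $\infty$-sharp. It has $\psi\neq0$ if and only if it is $1$-sharp.
\item A product of $r$-sharp braids is $r$-sharp.
\item If $\beta\preceq\beta'$ and $\beta$ is $r$-sharp, then $\beta'$ is $r$-sharp.
\item If $\beta\preceq\beta'$, then $\delta_t(\beta')\leq\delta_t(\beta)$ for all $t\in[0,1]$.
\end{enumerate}
\end{prop}
\begin{proof}
A braid fails to be sharp exactly when, at $H=1$, the cycle $\fraks$ is the sum of a boundary and a chain with $j>w-n$. So it is sharp exactly when some functional vanishes on boundaries and on such chains and takes the value $1$ on $\fraks$. Similarly, $\psi\neq0$ exactly when, at $H=0$, some homogeneous functional vanishes on boundaries and takes the value $1$ on $\fraks$. This proves (1). Part (2) follows by taking tensor products, and (3) follows from Lemma~\ref{generator}.

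For (4), choose $f$ with $\epsilon(f)=1$. The adjoint of $Z(f)$ is a chain map $C_H(\widehat{\beta'})\to C_H(\widehat\beta)$, and it sends $\fraks$ to $\fraks$ by Lemma~\ref{generator}. It is built from saddles, dots, multiplication by $H$, and births and deaths of circles inside the braid box. These circles are trivial in the annulus.

At $H=1$, each of these operations lowers $j_t$ by at most its degree. For saddles, births and deaths this is shown in~\cite{GLW}. A dot changes $j_t$ by $\pm2$ on a trivial circle and by $\pm2(1-t)$ on an essential one. Since $f$ has degree zero, the adjoint preserves the filtration by $j_t-w$, which gives (4).
\end{proof}

\section{Commutators}\label{commutators}

Fix a positive word for $\Delta^2$. Let $T=F(\Delta^2)$, let $\alpha\colon R\to T$ be the inclusion, and let $Q=\Cone(\alpha)$.

For $N\geq0$ the complex $T^N$ lies in cohomological degrees $\leq0$, and its term in degree $0$ is $R$. So the space of maps $R\to T^N$ is spanned by $\alpha^{\otimes N}$. By invertibility, for every braid $\gamma$,
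\begin{equation}\label{unique}
\dim\Hom_{K^b(\SBim)}\bigl(F(\gamma),F(\gamma\Delta^{2N})\bigr)=1.
\end{equation}

Let $\cK_a$ be the class of complexes homotopy equivalent to a bounded complex of proper bimodules in cohomological degrees $\leq a$. This class is closed under extensions, and $Q\simeq T/R$ lies in $\cK_{-1}$.

\begin{lem}\label{twist}
\begin{enumerate}
\item If $v\neq e$, then $\alpha\otimes B_v$ and $B_v\otimes\alpha$ are null-homotopic.
\item If $X\in\cK_a$, then $TX$ and $XT$ lie in $\cK_{a-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $i$, write $\Delta^2=p\sigma_i$ with $p$ positive. By~\eqref{absorb}, for every Bott--Samelson bimodule $Y$ we have
\[ TB_iY\simeq F(p)B_iY(-2)[1]\in\cK_{-1}. \]
So every map from $B_iY$, placed in degree $0$, to $TB_iY$ is null-homotopic. Passing to summands gives the first half of (1). Filtering a complex by its terms gives the first half of (2). The other halves are symmetric.
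\end{proof}

We also need a resolution of the identity functor. The essential point is that its length is finite.

\begin{lem}\label{resolution}
There is a complex of functors $\Pi=[\Pi_{n^2}\to\dots\to\Pi_0]$ from $\SBim$ to graded $R$-bimodules, with an augmentation $\Pi\to\mathrm{id}$, such that:
\begin{enumerate}
\item each $\Pi_p$ is a finite sum of shifts of functors $X\mapsto\Hom^\bullet(B_u,X)\otimes_\C B_v$;
\item for each bounded complex $X$, the map $\Pi(X)\to X$ is a homotopy equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem~\ref{soergel}, the Koszul complex on $x_1,\dots,x_n$ shows that a projective module over $\cE/(x_1,\dots,x_n)$ has projective dimension at most $n$ over $\cE$. Hence $\cE_0$ has projective dimension at most $n(n-1)+n=n^2$.

Let $P_\bullet\to\cE$ be the minimal graded projective bimodule resolution. Then $\cE_0\otimes_\cE P_\bullet$ is the minimal resolution of $\cE_0$, so $P_p=0$ for $p>n^2$. Since $\cE$ is Noetherian, each $P_p$ is a finite sum of shifts of the bimodules $\cE e_u\otimes_\C e_v\cE$. Put
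\[ \Pi_p(X)=\Hom^\bullet(\mathbf B,X)\otimes_\cE P_p\otimes_\cE\mathbf B. \]
This satisfies (1).

For $X\in\SBim$, the module $M=\Hom^\bullet(\mathbf B,X)$ is projective, and $M\otimes_\cE\mathbf B=X$. The map $M\otimes_\cE P_\bullet\to M$ is a projective resolution of a projective module, so it is a homotopy equivalence. This gives (2) for a single bimodule. The general case follows by taking cones.
\end{proof}

\begin{thm}\label{central}
Let $m_1=\lceil n^2/2\rceil+n^2+1$. For every $n$-braid $h$ there are maps
\[ \theta_X\colon F(h)\,X\longrightarrow T^{m_1}\,X\,F(h)\,T^{m_1}, \]
natural in $X\in K^b(\SBim)$, with $\epsilon(\theta_R)\neq0$.
\end{thm}

\begin{proof}
Write $F=F(h)$. For $m\geq0$, let $\cN_m$ be the complex of natural transformations of internal degree zero
\[ F\,\Pi(-)\longrightarrow T^m(-)FT^m \]
between complexes of functors on $\SBim$. By Lemma~\ref{resolution}(2), a class $\theta\in H^0(\cN_m)$ gives maps $\theta_X\colon FX\to T^mXFT^m$ that are natural on $K^b(\SBim)$. Put $e(\theta)=\epsilon(\theta_R)$.

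Define transition maps $\cN_m\to\cN_{m+1}$ by inserting two copies of $\alpha$, one immediately to the left of $X$ and one at the far right:
\[ T^m\,X\,F\,T^m\longrightarrow T^m\,T\,X\,F\,T^m\,T. \]
Let $\cN_\infty$ be the colimit. The transition maps preserve $e$, so $e$ is defined on $H^0(\cN_\infty)$.

For $m$ large, depending on $h$, we have $h\preceq\Delta^{2m}$ and $1\preceq h\Delta^{2m}$. Choose maps $F\to T^m$ and $R\to FT^m$ realizing these relations, and tensor them on the two sides of $X$. Precomposing with the augmentation gives a class in $H^0(\cN_m)$ with $e\neq0$. It therefore suffices to prove that
\begin{equation}\label{onto}
H^0(\cN_{m_1})\longrightarrow H^0(\cN_\infty)\quad\text{is surjective.}
\end{equation}

The terms $\Pi_p$ give $\cN_m$ a filtration with $n^2+1$ graded pieces, compatible with the transition maps. By the Yoneda lemma, the $p$-th piece is a finite sum of internally homogeneous parts of complexes $\cA_m(u,v)[-p]$, where
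\[ \cA_m(u,v)=\Hom^\bullet\bigl(FB_v,\;T^mB_uFT^m\bigr). \]
Let $\cC_m=\Cone(\cN_m\to\cN_\infty)$, with the induced filtration, and put $m_0=\lceil n^2/2\rceil$. We claim that for $m\geq m_0$ the map $\cC_m\to\cC_{m+1}$ is zero on $H^0$ of every graded piece. There are two cases.

First suppose that $(u,v)\neq(e,e)$. We show that $\cA_m(u,v)\to\cA_{m+1}(u,v)$ is zero on cohomology. If $u\neq e$, the first inserted map is $\alpha\otimes B_u$, which is null-homotopic by Lemma~\ref{twist}(1). If $v\neq e$, the second insertion sends a cocycle $\phi$ to
\[ \phi\otimes\alpha=(\phi\otimes T)\circ(FB_v\otimes\alpha), \]
which is null-homotopic by the same lemma. It follows that $\cA_\infty(u,v)$ is acyclic. The cone of $\cA_m(u,v)\to\cA_\infty(u,v)$ is then naturally quasi-isomorphic to $\cA_m(u,v)[1]$, and the claim holds for these summands.

Now suppose that $u=v=e$. The cone of $T^mFT^m\to T^{m+1}FT^{m+1}$ is an extension of the two complexes
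\[ T^mQFT^m\simeq(T^mQT^m)F\qquad\text{and}\qquad T^{m+1}FT^mQ\simeq F(T^{2m+1}Q). \]
Here we used only that $\Delta^2$ commutes with $h$. Since $F$ is invertible, applying $\Hom^\bullet(F,-)$ gives $\Hom^\bullet(R,T^mQT^m)$ and $\Hom^\bullet(R,T^{2m+1}Q)$. These complexes do not depend on $h$. By Lemma~\ref{twist}(2), they have no cohomology in degrees $\geq-2m$.

The same therefore holds for the cone of $\cA_m(e,e)\to\cA_\infty(e,e)$. Its contribution to $H^0$ of the $p$-th graded piece is its cohomology in degree $-p$, and $-p\geq-n^2\geq-2m$. So this contribution vanishes, and the claim is proved.

By the claim, for $m\geq m_0$ the map $H^0(\cC_m)\to H^0(\cC_{m+1})$ moves every class one step deeper into the filtration. There are $n^2+1$ steps, so $H^0(\cC_{m_0})\to H^0(\cC_{m_1})$ is zero. The map $H^0(\cN_\infty)\to H^0(\cC_{m_1})$ factors through this one. The long exact sequence of the cone now gives~\eqref{onto}.
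\end{proof}

\begin{cor}\label{swap}
For all $g,h\in\Br_n$ we have $hg\preceq\Delta^{2C_n}gh$. If $\gamma'$ is conjugate to $\gamma$, then
\[ \Delta^{-2C_n}\gamma\preceq\gamma'\preceq\Delta^{2C_n}\gamma. \]
\end{cor}
\begin{proof}
Let $g_+$ be obtained from a word for $g$ by deleting its negative letters. The projections $F(\sigma_i^{-1})\to R$ and the inclusions $R\to F(\sigma_i)$ give maps
\[ F(g)\longrightarrow F(g_+)\longleftarrow R \]
with $\epsilon=1$. By naturality, $\epsilon(\theta_{F(g)})=\epsilon(\theta_{F(g_+)})=\epsilon(\theta_R)\neq0$. Hence $hg\preceq\Delta^{4m_1}gh$, and $2m_1\leq C_n$.

If $\gamma'=h\gamma h^{-1}$, taking $g=\gamma h^{-1}$ gives $\gamma'\preceq\Delta^{2C_n}\gamma$. The other inequality follows by exchanging $\gamma$ and $\gamma'$.
\end{proof}

\begin{thm}\label{commutator}
For all $n$-braids $g$ and $h$, the braid $\Delta^{2C_n}ghg^{-1}h^{-1}$ is sharp. In particular its $\psi$ invariant is non-zero.
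\end{thm}
\begin{proof}
By Corollary~\ref{swap}, we have $1\preceq\Delta^{2C_n}ghg^{-1}h^{-1}$. The trivial braid is sharp, so Proposition~\ref{monotone} applies.
\end{proof}

\begin{thm}\label{conjugate}
Let $\beta,\gamma,\gamma'$ be $n$-braids with $\gamma'$ conjugate to $\gamma$. Then for all $t\in[0,1]$,
\[ \delta_t(\Delta^{2C_n}\beta\gamma)\leq\delta_t(\beta\gamma')\leq\delta_t(\Delta^{-2C_n}\beta\gamma). \]
If $\beta\gamma$ has non-zero $\psi$ invariant, then so does $\Delta^{2C_n}\beta\gamma'$.
\end{thm}
\begin{proof}
Multiply the relations in Corollary~\ref{swap} by $\beta$ and apply Proposition~\ref{monotone}.
\end{proof}

\section{The invariants of high powers}\label{powers}

Define
\[ \ell(\beta)=\max\{m\in\Z\mid\Delta^{-2m}\beta\text{ is sharp}\}. \]
The set is non-empty because positive braids are sharp, and $\ell(\beta)\leq\omega(\beta)$ by Proposition~\ref{veering}. A braid is sharp exactly when $\ell\geq0$. By Proposition~\ref{monotone}, the function $\ell$ is monotone for $\preceq$ and satisfies $\ell(\beta\gamma)\geq\ell(\beta)+\ell(\gamma)$. Also $\ell(\Delta^{2m})=m$. By Fekete's lemma, the relative growth
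\[ \bar\ell(\beta)=\lim_{k\to\infty}\frac{\ell(\beta^k)}{k}=\sup_{k\geq1}\frac{\ell(\beta^k)}{k} \]
exists and is finite.

\subsection{From $\psi$ to $s$}

We first show that $\psi$ and $s$ define the same relative growth. We write $T$ and $\alpha$ also for their images under $Z$.

\begin{lem}\label{doubling}
If $\beta$ is $r$-sharp with $r$ finite, then there is an $N\geq0$ such that $\Delta^{2N}\beta^k$ is $2r$-sharp for every $k\geq1$.
\end{lem}
\begin{proof}
Choose $f$ of degree zero with $\epsilon(f)=1$ and $df=H^ry$. Since $\cH(\beta)$ is free over $\C[H]$, the element $y\in\cH^1(\beta)$ is a cycle. Choose $N$ so that $\Delta^{2N}\beta$ is a positive braid. Then $\cH(\Delta^{2N}\beta)$ has no cohomology in degree $1$, so $\alpha^{\otimes N}\otimes y$ is a boundary.

We have
\[ d(\alpha^{\otimes N}\otimes f^{\otimes k})=H^r\sum_{i=0}^{k-1}\alpha^{\otimes N}\otimes f^{\otimes i}\otimes y\otimes f^{\otimes(k-1-i)}. \]
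By~\eqref{unique}, there is a homotopy equivalence $T^N[\beta^i]\simeq[\beta^i]T^N$ that carries $\alpha^{\otimes N}\otimes\mathrm{id}$ to $\mathrm{id}\otimes\alpha^{\otimes N}$ up to homotopy. Modulo $H^r$ the element $f$ is a cycle. So modulo $H^r$, the class of the $i$-th summand corresponds to the class of
\[ f^{\otimes i}\otimes(\alpha^{\otimes N}\otimes y)\otimes f^{\otimes(k-1-i)}, \]
which is zero.

The whole sum is therefore congruent modulo $H^r$ to $d\eta$, for some $\eta$ of internal degree $-2r$. Then $\alpha^{\otimes N}\otimes f^{\otimes k}-H^r\eta$ is a cycle modulo $H^{2r}$. It has $\epsilon=1$, because $\End^\bullet(\one)$ vanishes in negative degrees.
\end{proof}

\begin{lem}\label{lifting}
If $\beta$ is $(n+1)$-sharp, then $\Delta^2\beta$ is sharp.
\end{lem}
\begin{proof}
Choose a short braid $p$ such that $\gamma=\beta p$ closes to a knot. Then $\beta\preceq\gamma\preceq\Delta^2\beta$. So $\gamma$ is $(n+1)$-sharp, and it suffices to show that it is sharp.

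Since $\widehat\gamma$ is a knot, the operators $x_1,\dots,x_n$ all agree on the cohomology of $\cH(\gamma)$. There the elements~\eqref{z} act as
\[ (H\pm x_1)^n=(2H)^{n-1}(H\pm x_1), \]
so their sum acts as $(2H)^n$. But both annihilate $\cH^1(\gamma)$, which does not contain the oriented resolution. Hence $H^n$ annihilates the cohomology in degree $1$.

Now let $\epsilon(f)=1$ and $df=H^{n+1}y$. Then $H^ny=d\eta$ for some $\eta$ of internal degree $-2$, and $f-H\eta$ is a cycle with $\epsilon=1$.
\end{proof}

\begin{prop}\label{psitos}
If $\psi(\widehat\beta)\neq0$, then $\bar\ell(\beta)\geq0$.
\end{prop}
\begin{proof}
The braid $\beta$ is $1$-sharp. If $\Delta^{2a}\beta^b$ is $r$-sharp, then by Lemma~\ref{doubling} the braid $\Delta^{2(N+ak)}\beta^{bk}$ is $2r$-sharp for all $k\geq1$. As $k\to\infty$, the ratio $(N+ak)/bk$ tends to $a/b$.

Repeating this finitely many times, we find $(n+1)$-sharp braids $\Delta^{2a}\beta^b$ with $a\geq0$, $b\geq1$ and $a/b$ arbitrarily small. All powers of such a braid are $(n+1)$-sharp. Lemma~\ref{lifting} gives $\ell(\beta^{bk})\geq-ak-1$ for all $k$, so $\bar\ell(\beta)\geq-a/b$.
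\end{proof}

\subsection{Quasimorphisms}

\begin{thm}\label{duality}
The set $\cQ_n$ is convex, and compact for pointwise convergence. For every $n$-braid $\beta$,
\[ \bar\ell(\beta)=\min_{\mu\in\cQ_n}\mu(\beta). \]
\end{thm}
\begin{proof}
If $\mu\in\cQ_n$ and $\Delta^{-2m}\beta^k$ is sharp, then $k\mu(\beta)\geq m$. So
\[ \bar\ell(\beta)\leq\mu(\beta)\leq-\bar\ell(\beta^{-1}). \]
The conditions defining $\cQ_n$ are closed and convex, so the first assertion follows from Tychonoff's theorem. It remains to find $\mu\in\cQ_n$ with $\mu(\beta)=\bar\ell(\beta)$.

By a \emph{swap} we mean replacing a product $abcd$ of braids by $acbd$. By Corollary~\ref{swap}, a swap changes $\ell$ by at most $C_n$. For a finite list $c=(g_1,\dots,g_r)$ of braids, put $c(k)=g_1^k\cdots g_r^k$. The product $c(k)c(l)$ becomes $c(k+l)$ after fewer than $r$ swaps, so
\[ \ell(c(k+l))\geq\ell(c(k))+\ell(c(l))-rC_n. \]
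Also $\ell(c(k))\leq\omega(c(k))\leq k\sum_i\omega(g_i)+r$. Hence the limit
\[ \rho(c)=\lim_{k\to\infty}\ell(c(k))/k \]
exists and is finite.

A number of swaps that is independent of $k$ does not affect this limit. Therefore $\rho(c)$ does not depend on the order of the list, and repeating the list $j$ times multiplies $\rho$ by $j$. Directly from the definition, $\rho$ is superadditive under concatenation. It is unchanged when $g^j$ is replaced by $j\geq0$ copies of $g$, or when a pair $g,g^{-1}$ is deleted.

Thus $\rho$ descends to the abelian group generated by symbols $\{g\}$, for $g\in\Br_n$, subject to $\{g^j\}=j\{g\}$ for $j\in\Z$. It extends to a superadditive, positively homogeneous function on the tensor product $U$ of this group with $\Q$. By the Hahn--Banach theorem there is a $\Q$-linear map $\lambda\colon U\to\mathbb R$ with $\lambda\geq\rho$ and $\lambda(\{\beta\})=\rho(\{\beta\})=\bar\ell(\beta)$.

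Put $\mu(g)=\lambda(\{g\})$. This function is homogeneous and satisfies $\mu\geq\bar\ell$. So it is non-negative on sharp braids, and $\mu(\Delta^{\pm2})\geq\pm1$ gives $\mu(\Delta^2)=1$.

Finally, $g^kh^k$ becomes $(gh)^k$ after $k-1$ swaps, each of the form $g\cdot g^{j}\cdot h\cdot h^{j}\mapsto g\cdot h\cdot g^{j}\cdot h^{j}$. Hence $\ell\geq-kC_n$ on both $g^kh^k(gh)^{-k}$ and $(gh)^kh^{-k}g^{-k}$. This gives
\[ \rho\bigl(\pm(\{g\}+\{h\}-\{gh\})\bigr)\geq-C_n. \]
Since $\lambda\geq\rho$, the defect of $\mu$ is at most $C_n$.
\end{proof}

\begin{thm}\label{classification}
The set $\cQ_n$ is compact and convex. Let $\beta$ be an $n$-braid of writhe $w$.
\begin{enumerate}
\item If $\mu(\beta)>0$ for all $\mu\in\cQ_n$, then for all large $k$ we have $\psi(\widehat{\beta^k})\neq0$, $s(\widehat{\beta^k})=kw-n+1$ and $d_t(\widehat{\beta^k})=kw-n(1-t)$.
\item If $\mu(\beta)<0$ for some $\mu\in\cQ_n$, then for all $k\geq1$ we have $\psi(\widehat{\beta^k})=0$ and $s(\widehat{\beta^k})>kw-n+1$.
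\item If $\mu(\beta)<0$ for all $\mu\in\cQ_n$, then for all large $k$ we have $s(\widehat{\beta^k})=kw+n-1$ and $d_t(\widehat{\beta^k})=kw+(n-2)(1-t)$.
\item If $\mu(\beta)>0$ for some $\mu\in\cQ_n$, then for all large $k$ we have $s(\widehat{\beta^k})<kw+n-1$.
\end{enumerate}
\end{thm}
\begin{proof}
The first sentence is part of Theorem~\ref{duality}. The formulas for $d_t$ follow from those for $s$ by Proposition~\ref{shape}.

In case (1), Theorem~\ref{duality} gives $\bar\ell(\beta)>0$. So $\ell(\beta^k)\geq0$ for all large $k$, and these powers are sharp.

In case (2), we have $\bar\ell(\beta^k)=k\bar\ell(\beta)<0$. Proposition~\ref{psitos} shows that $\psi(\widehat{\beta^k})=0$, and then $\beta^k$ is not sharp.

In case (3), we have $\bar\ell(\beta^{-1})>0$, so $\Delta^{-2}\beta^{-k}$ is sharp for all large $k$. Choose a short braid $p$ such that $\beta^kp$ closes to a knot. Its inverse $(p^{-1}\Delta^2)(\Delta^{-2}\beta^{-k})$ is sharp, so $\delta_0(\beta^kp)$ has the maximal value $n-2$. Since $\beta^k\preceq\beta^kp$, Proposition~\ref{monotone}(4) gives $\delta_0(\beta^k)=n-2$.

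For (4), suppose that $\delta_0(\beta^k)=n-2$. Choose a short braid $p$ such that $\beta^kp^{-1}$ closes to a knot. Since $\beta^kp^{-1}\preceq\beta^k$, this braid also has $\delta_0=n-2$. So its inverse $p\beta^{-k}$ is sharp, and hence so is $\Delta^2\beta^{-k}$. This gives $k\mu(\beta)\leq1$, which fails for large $k$.
\end{proof}

\section{Comparisons with other invariants of braids}\label{compare}

Plamenevskaya~\cite{Pl2} showed that $\omega(\beta)>1$ forces the transverse invariant in knot Floer homology to be non-zero. Feller and Hubbard~\cite{FH} recovered $\omega$ from the Upsilon invariant. In Khovanov homology, $\omega$ appears as one member of $\cQ_n$.

\begin{cor}
For every $n$ we have $\omega\in\cQ_n$. For $n=3$ we have $\cQ_3=\{\omega\}$.
\end{cor}
\begin{proof}
The first statement follows from Proposition~\ref{veering}. A 3-braid with $\omega>1$ has $\psi\neq0$~\cite{HL}. So if $b\geq1$ and $a/b<\omega(\beta)$, some power of $\Delta^{-2a}\beta^b$ has $\psi\neq0$. Proposition~\ref{psitos} then gives $\bar\ell(\beta)\geq a/b$. Thus $\mu\geq\omega$ for all $\mu\in\cQ_3$, and applying this to $\beta^{-1}$ gives $\mu=\omega$.
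\end{proof}

For $n=3$, Theorem~\ref{classification} therefore says that high powers have $s=w-2$ when $\omega>0$ and $s=w+2$ when $\omega<0$. This agrees with the classification in~\cite{Mar}.

Hubbard and Lee~\cite{HL} asked whether sufficient twisting, as measured by $\omega$, forces $\psi\neq0$ on any number of strands. Our results give a positive answer when the twisting is measured against commutator length instead. Recall that the braids of writhe zero are exactly the products of commutators.

\begin{cor}
Let $\gamma$ be an $n$-braid of writhe zero and let $q$ be a quasipositive $n$-braid.
\begin{enumerate}
\item If $\gamma$ is a product of $c$ commutators and $m\geq cC_n$, then $\Delta^{2m}\gamma q$ is sharp and has $\psi\neq0$.
\item If $m>C_n\scl(\gamma)$, where $\scl$ is stable commutator length, then every high power of $\Delta^{2m}\gamma q$ is sharp and has $\psi\neq0$.
\end{enumerate}
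\end{cor}
\begin{proof}
Part (1) follows from Theorem~\ref{commutator} and Proposition~\ref{monotone}. For (2), when $k$ is large the braid $\gamma^k$ is a product of at most $mk/C_n$ commutators. So $(\Delta^{2m}\gamma)^k$ is sharp by (1), and $(\Delta^{2m}\gamma)^k\preceq(\Delta^{2m}\gamma q)^k$.
\end{proof}

Two questions remain. We do not know whether $\cQ_n$ is finite-dimensional for $n\geq4$. We also do not know whether $\bar\ell-\ell$ is bounded on $\Br_n$. If it is, then part (1) of Theorem~\ref{classification} holds with $k=1$ as soon as every $\mu(\beta)$ exceeds a constant depending only on $n$.

\end{document}
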